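\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title{The Number of Edges Needed for Time-Relaxed Broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In telephone broadcasting, every vertex that knows a message may pass it to one neighbor per round.
We study how many edges, beyond those of a spanning tree, an $n$-vertex graph needs so that every vertex can broadcast within $\lceil\log n\rceil+\tau$ rounds.
We determine this number up to an absolute constant factor for all $n$ and all $\tau\ge1$: increased by one, it is $\Theta(1+n\tau^{\gamma}2^{-\tau/\alpha})$, where $\alpha\approx0.440$ and $\gamma\approx1.635$ are explicit constants derived from the golden ratio.
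As a consequence, we determine the smallest possible product of broadcast time and number of edges up to an additive $O(n)$ term.
Finally, we answer a question of Fraigniaud and Harutyunyan on the case $\tau=1$.
We lower the upper bound on the total number of edges from $2n-o(n)$ to $7n/4+o(n)$, and for powers of two we raise the lower bound from $9n/8-O(1)$ to $3n/2-o(n)$.
\end{abstract}

\section{Introduction}

The designer of a communication network wants few links and fast dissemination of information.
These goals conflict, and the telephone model is the classic setting in which to measure the conflict~\cite{FHMP,HHL}.
Throughout, logarithms are to base two.

\begin{definition}[Broadcast Time]
Let $G$ be a connected graph in which one vertex, the \emph{source}, is informed.
In each round, every informed vertex may call one neighbor, which then becomes informed.
The \emph{broadcast time} $b(G)$ is the least $T$ such that, for every source, all vertices can be informed within $T$ rounds.
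\end{definition}

The number of informed vertices at most doubles per round, so an $n$-vertex graph has $b(G)\ge\lceil\log n\rceil$.
Let $B(n)$ be the least number of edges with which this bound is attained.
Grigni and Peleg~\cite{GP} determined the order of magnitude of $B(n)$, which can be as large as $n\log n$.
They also showed that fewer than $2n$ edges suffice if one extra round is allowed.
This raises the problem of \emph{time-relaxed} broadcasting~\cite{GP,Sha,DVWZ,APR,FH}, in which edges are traded for rounds.

\subparagraph{Two measures of sparseness.}
The \emph{overhead} of a connected graph $G$ is $|E(G)|-|V(G)|+1$, the number of edges outside a spanning tree.
Our main problem is the following.

\begin{center}
\begin{minipage}{0.93\textwidth}
\textsc{Time-Relaxed Broadcast Graphs}

\begin{tabular}{@{}lp{0.82\textwidth}@{}}
\textbf{Given:} & Integers $n\ge2$ and $\tau\ge1$.\\
\textbf{Question:} & What is the least overhead $h(n,\tau)$ of an $n$-vertex graph with broadcast time at most $\lceil\log n\rceil+\tau$?
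\end{tabular}
\end{minipage}
\end{center}

The second measure, due to Harutyunyan~\cite{Har}, charges every edge for every round.
The \emph{broadcast cost} $\cost(n)$ is the minimum of $b(G)\cdot|E(G)|$ over all connected $n$-vertex graphs~$G$.
Both measures are governed by the constants
\[
\phi=\frac{1+\sqrt5}{2},\qquad
\alpha=\frac1{\log\phi}-1\approx0.440,\qquad
\gamma=\frac{1+\alpha}{2\alpha}\approx1.635 .
\]

\subparagraph{Main results.}
Table~\ref{tab:results} compares our bounds with the previous ones.

\begin{table}[t]
\centering\small
\caption{Previous and new bounds. Here $\varepsilon\in(0,\alpha)$ is fixed, and the lower bounds on $h(n,1)$ are for powers of two. The entries marked $^*$ are discussed in the text.}
\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
Quantity & Previous lower & Previous upper & This paper\\
\midrule
$h(n,\tau)+1$ & -- & $O(n)$ \cite{GP} & $\Theta(1+n\tau^\gamma2^{-\tau/\alpha})$\\
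$h(n,\lfloor\varepsilon\log n\rfloor)$ & -- & $n^{1-\varepsilon/\alpha+o(1)}$ \cite{FH}$^*$ & $\Theta(n^{1-\varepsilon/\alpha}\log^\gamma n)$\\
$\cost(n)/n-\log n$ & $\Omega(1)$ \cite{Har} & $O(\log\log n)$ \cite{Har,FH}$^*$ & exact up to $O(1)$\\
$h(n,1)/n$ & $1/8-o(1)$ \cite{FH} & $1$ \cite{GP,FH} & from $\frac12-o(1)$ to $\frac34+o(1)$\\
\bottomrule
\end{tabular}
\end{table}

Our main theorem (Theorem~\ref{thm:main}) determines the order of magnitude of the overhead for all $n$ and all $\tau\ge1$.
The best earlier work is by Fraigniaud and Harutyunyan~\cite{FH}.
They obtained the exponent $1-\varepsilon/\alpha$ as an upper bound for $\tau=\varepsilon\log n$ and showed it to be tight at the two ends of the range $0<\varepsilon\le\alpha$.
We prove a lower bound for the whole range.
It shows that their construction, with suitable parameters, is optimal up to a constant factor.

The bound stated in~\cite{FH} is $O(n^{1-\varepsilon/\alpha})$, without a logarithmic factor.
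Its proof estimates the order of a certain tree by $(1\pm o(1))\phi^s$, whereas the order is $\Theta(\phi^s/\sqrt s)$ (Lemma~\ref{lem:F}).
This does not affect their exponent, but by our lower bound the factor $\log^\gamma n$ cannot be removed.
The same correction adds a lower-order term to their bound on the cost.

For the cost we prove (Theorem~\ref{thm:cost})
\[
\cost(n)=n\Bigl(\log n+\alpha\log\log n+\frac{1+\alpha}{2}\log\log\log n\Bigr)\pm O(n).
\]
In particular, cost $n\log n+O(n)$ is not attainable, as was expected in~\cite{FH}.

For $\tau=1$, it is asked in~\cite{FH} whether the overhead is $n-o(n)$ or a proper fraction of~$n$.
We show that it is at most $3n/4+o(n)$ (Theorem~\ref{thm:oneupper}), and at least $n/2-o(n)$ for powers of two.
The proof of the lower bound also gives $B(n)\ge3n/2-o(n)$ for all~$n$ (Theorem~\ref{thm:onelower}).

\subparagraph{Technical contributions.}
For the general lower bound, we split a graph of overhead $h$ into a skeleton and pendant trees.
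At most $2h+2$ skeleton vertices can become informed in one round.
A deep pendant tree contains a source that reaches the skeleton late, and a shallow pendant tree cannot be large.
We choose the skeleton so that two sources suffice to turn these facts into a bound that loses only a constant factor.

For $\tau=1$, we measure how fast a source reaches vertices of large degree, giving weight $2^{-t}$ to an arrival in round~$t$.
Our construction collects total weight $1/2$ from several arrivals instead of one.
Our lower bound uses these weights in a discharging argument.

\subparagraph{Related work.}
The study of $B(n)$ goes back to Farley et al.~\cite{FHMP}.
Time-relaxed graphs were constructed by Shastri~\cite{Sha} and by Dinneen et al.~\cite{DVWZ}.
Averbuch et al.~\cite{APR} obtained overhead $O(n^{1-\varepsilon})$ for $\tau=\varepsilon\log n$.
Labahn~\cite{Lab} and Khachatrian and Haroutunian~\cite{KH} showed that the best $n$-vertex trees have broadcast time $(1+\alpha+o(1))\log n$; the role of the golden ratio goes back to their work.
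The construction in Section~\ref{sec:construction} is that of~\cite{FH}, which in turn uses the graph of Grigni and Peleg~\cite{GP}.
The recurrence for graphs of bounded degree in Section~\ref{sec:onelower} is standard, see Bermond et al.~\cite{BHLP}.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$.
Constants in asymptotic notation are absolute unless a parameter is declared to be fixed.

\smallskip\noindent\emph{Graphs.}
All graphs are finite, simple, and undirected.
A \emph{leaf} of a graph is a vertex of degree one.
We write $\dist$ for the distance between two vertices, or between a vertex and a subgraph.

\smallskip\noindent\emph{Schedules.}
A \emph{schedule} is a sequence of rounds of calls that informs all vertices.
Calls to vertices that are already informed are tacitly omitted, so every vertex except the source is called exactly once.
The calls thus form a spanning tree rooted at the source, and the term \emph{descendant} refers to this tree.
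A vertex is its own descendant of generation zero.

\begin{observation}\label{obs:desc}
If at most $t$ rounds remain after a vertex is informed, then it has at most $\binom ti$ descendants of generation~$i$.
\end{observation}

Indeed, such a descendant is determined by the set of rounds in which the $i$ calls leading to it are made.

\subsection{The Order of Truncated Binomial Trees}

Let $\mathcal B(t,d)$ be the tree whose vertices are the subsets of $[t]$ of size at most~$d$.
Its root is $\emptyset$, and the parent of a nonempty set is obtained by deleting its largest element.
The root can broadcast in $t$ rounds, with the set $A$ being called in round $\max A$.
We put
\[
S(t,d)=|V(\mathcal B(t,d))|=\sum_{i=0}^d\binom ti
\qquad\text{and}\qquad
F(s)=\max_{0\le d\le s}S(s-d,d).
\]
For real $s\ge0$, let $\psi(s)=(2/\phi)^s\sqrt{s+1}$.
For all real $s,i\ge0$ we have
\begin{equation}\label{eq:psi}
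(2/\phi)^i\,\psi(s)\ \le\ \psi(s+i)\ \le\ (2/\phi)^i\sqrt{i+1}\;\psi(s).
\end{equation}

\begin{lemma}\label{lem:F}
For integers $s\ge0$ we have $F(s)=\Theta(\phi^s/\sqrt{s+1})=\Theta(2^s/\psi(s))$.
\end{lemma}

\begin{proof}
Let $p=\phi^{-2}$, so that $1-p=\phi^{-1}$.
The binomial distribution with parameters $t$ and $p$ gives the value $i$ probability $\binom ti\phi^{-t-i}$.
Its largest probability $M_t$ is attained at $m_t=\lfloor(t+1)p\rfloor$, and $M_t=\Theta(1/\sqrt{t+1})$ by Stirling's formula.

For the upper bound, let $t+d=s$.
If $t<s/2$, then $S(t,d)\le2^{s/2}$, which suffices because $\sqrt2<\phi$.
Otherwise,
\[
S(t,d)\le M_t\sum_{i=0}^d\phi^{t+i}=O(M_t\phi^s)=O(\phi^s/\sqrt{s+1}).
\]

For the lower bound, note that $t+m_t$ is zero for $t=0$ and grows by one or two when $t$ grows by one.
Hence some $t\le s$ satisfies $s-1\le t+m_t\le s$.
For this $t$ we get
\[
F(s)\ge S(t,s-t)\ge\binom t{m_t}\ge M_t\phi^{s-1}=\Omega(\phi^s/\sqrt{s+1}).\qedhere
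\]
\end{proof}

\section{Tight Bounds Regarding the Number of Extra Rounds}

This section is devoted to our main theorem.

\begin{theorem}\label{thm:main}
For all integers $n\ge2$ and $\tau\ge1$,
\[
h(n,\tau)+1=\Theta\bigl(1+n\,\tau^{\gamma}\,2^{-\tau/\alpha}\bigr).
\]
\end{theorem}

Taking $\tau=\lfloor(1+\varepsilon)\log n\rfloor-\lceil\log n\rceil$ gives the following.

\begin{corollary}
For fixed $\varepsilon\in(0,\alpha]$, the least overhead of an $n$-vertex graph with broadcast time at most $(1+\varepsilon)\log n$ is $\Theta(n^{1-\varepsilon/\alpha}\log^\gamma n)$ as $n\to\infty$.
\end{corollary}

We first bound the order of a graph in terms of its broadcast time and its overhead (Section~\ref{sec:skeleton}).
We then recall the construction that matches this bound and solve for the overhead (Section~\ref{sec:construction}).

\subsection{Skeletons and Pendant Trees}\label{sec:skeleton}

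\begin{lemma}\label{lem:sum}
If a graph $G$ with $n\ge2$ vertices has overhead $h$ and $b(G)\le T$, then
\[
n\le\sum_{j=0}^{T}\min\{2^j,\,2h+2\}\cdot F(T-j).
\]
\end{lemma}

\begin{proof}
Delete leaves from $G$ one at a time until none is left, and call the result~$K_0$.
It is a single vertex or has minimum degree at least two.
Let $v$ be a vertex of $G$ farthest from $K_0$.
The \emph{skeleton} $K$ is the union of $K_0$ and the unique path from $v$ to~$K_0$.
It is connected, has overhead $h$, has at least two vertices, and has at most two leaves.

Deleting the edges of $K$ from $G$ leaves a forest in which every component contains exactly one vertex of~$K$.
For $z\in V(K)$, let $P_z$ be the component containing $z$, called its \emph{pendant tree}.
Every path from $P_z$ to the rest of $G$ passes through~$z$.

Let $u$ be a vertex farthest from $K$, let $d=\dist(u,K)$, and let $P_c$ be the pendant tree containing~$u$.
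All pendant trees have depth at most~$d$.
Suppose that the source of a $T$-round schedule is not in $P_z-z$, and that $z$ is informed no earlier than round $d+j$.
Then Observation~\ref{obs:desc} gives
\begin{equation}\label{eq:pendant}
|V(P_z)|\le S(T-j-d,d)\le F(T-j).
\end{equation}

\smallskip\noindent\emph{The source $v$.}
By the choice of $v$,
\[
\dist(v,c)+\dist(c,K_0)\ge\dist(v,K_0)\ge\dist(u,K_0)=d+\dist(c,K_0).
\]
Thus a schedule from $v$ informs $c$ no earlier than round~$d$.
Since $v\in V(K)$, inequality~\eqref{eq:pendant} applies and yields $|V(P_c)|\le F(T)$.
This is the term $j=0$ of the sum.

\smallskip\noindent\emph{The source $u$.}
Fix a $T$-round schedule from~$u$.
The first informed vertex of $K$ is $c$, say in round $t_0\ge d$.
Every other vertex of $K$ is called by a neighbor in~$K$.
Hence at most $2^j$ vertices of $K$ are called in round $t_0+j$.
Moreover, from round $t_0$ on, the informed vertices of $K$ form a set $A$ that is connected in~$K$.
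As $A$ spans at least $|A|-1$ edges, the number of edges of $K$ leaving $A$ is at most
\[
2+\sum_{z\in A}(\deg_K(z)-2)\ \le\ 4+\sum_{z\in V(K)}(\deg_K(z)-2)\ =\ 2h+2.
\]
The inequality holds because only the at most two leaves of $K$ give negative terms, each equal to~$-1$.

So for $j\ge1$, at most $\min\{2^j,2h+2\}$ vertices of $K$ are called in round $t_0+j$.
By~\eqref{eq:pendant}, each of their pendant trees has at most $F(T-j)$ vertices.
The pendant trees partition $V(G)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $c_1$ such that, in the setting of Lemma~\ref{lem:sum} and with $r=\min\{T,\lceil\log(h+1)\rceil\}$, we have $n\le c_12^T/\psi(T-r)$.
\end{lemma}

\begin{proof}
Let $s=T-r$.
For $0\le j\le T$ we have $\min\{2^j,2h+2\}\le2^{\min\{j,r\}+1}$.
We split the sum in Lemma~\ref{lem:sum} into the terms $j=r-i$ and $j=r+i$.
Lemma~\ref{lem:F} and~\eqref{eq:psi} give
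\begin{align*}
n&\le O(2^T)\cdot\Bigl(\sum_{i=0}^r\frac1{\psi(s+i)}+\sum_{i=1}^s\frac{2^{-i}}{\psi(s-i)}\Bigr)\\
&\le\frac{O(2^T)}{\psi(s)}\cdot\Bigl(\sum_{i\ge0}(\phi/2)^i+\sum_{i\ge1}\phi^{-i}\sqrt{i+1}\Bigr).
\end{align*}
Both series converge.
\end{proof}

\subsection{A Matching Construction}\label{sec:construction}

The graphs in the next lemma are those of Fraigniaud and Harutyunyan~\cite{FH}.

\begin{lemma}\label{lem:upper}
Let $0\le r<T$ and $1\le n\le2^rF(T-r-1)$ be integers.
Then there is an $n$-vertex graph with broadcast time at most $T$ and overhead less than~$2^r$.
\end{lemma}

\begin{proof}
\emph{Construction.}
Choose $t$ and $d$ with $t+d=T-r-1$ and $S(t,d)=F(T-r-1)$.
Take the tree $\mathcal B(r,r)$, call its $2^r$ vertices \emph{central}, and make each of them the root of its own copy of $\mathcal B(t,d)$.
Let $o$ be the root of $\mathcal B(r,r)$.
Delete leaves other than $o$ one at a time until $n$ vertices remain.
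Finally, make $o$ adjacent to all other remaining central vertices.
This adds fewer than $2^r$ edges to a tree.

\smallskip\noindent\emph{Correctness.}
Every source reaches a central vertex within $d$ rounds and $o$ within one more round.
Then $r$ rounds inform all central vertices, and $t$ rounds inform the attached trees.
The total is $d+1+r+t=T$.
\end{proof}

By Lemma~\ref{lem:F}, there is a constant $c_2>0$ such that $2^rF(T-r-1)\ge c_22^T/\psi(T-r)$.
So Lemmas~\ref{lem:lower} and~\ref{lem:upper} agree up to a constant factor, and it remains to invert~$\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil\log n\rceil$, $T=k+\tau$, and
\[
\sigma=\frac{1+\alpha}{\alpha}\Bigl(\tau-\frac12\log\tau\Bigr).
\]
We have $\sigma=\Theta(\tau)$ and $2/\phi=2^{\alpha/(1+\alpha)}$.
Therefore
\[
\psi(\sigma)=2^\tau\sqrt{(\sigma+1)/\tau}=\Theta(2^\tau)
\qquad\text{and}\qquad
2^{T-\sigma}=2^k\tau^\gamma2^{-\tau/\alpha}.
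\]
As $2^{k-1}<n\le2^k$, we have to show that $h(n,\tau)+1=\Theta(1+2^{T-\sigma})$.

\smallskip\noindent\emph{Lower bound.}
Apply Lemma~\ref{lem:lower} to a graph attaining $h(n,\tau)$.
It gives $\psi(T-r)\le c_12^{\tau+1}=O(\psi(\sigma))$, so $T-r\le\sigma+O(1)$ by~\eqref{eq:psi}.
Hence $h(n,\tau)+1>2^{r-1}=\Omega(2^{T-\sigma})$.
Trivially, also $h(n,\tau)+1\ge1$.

\smallskip\noindent\emph{Upper bound.}
By~\eqref{eq:psi}, there is a constant $a>0$ such that $\psi(s)\le c_22^\tau$ whenever $0\le s\le\sigma-a$.
If $\sigma<a+1$, then Lemma~\ref{lem:upper} with $r=k$ gives $h(n,\tau)+1\le2^k=O(2^{T-\sigma})$.
Otherwise, let $s=\min\{T,\lfloor\sigma-a\rfloor\}\ge1$ and $r=T-s$.
Then $c_22^T/\psi(s)\ge2^k\ge n$, and Lemma~\ref{lem:upper} gives
\[
h(n,\tau)+1\le2^r\le\max\{1,2^{T-\sigma+a+1}\}.\qedhere
\]
\end{proof}

\section{On Graphs with Minimum Broadcast Cost}

One more round raises the cost by about $n$, and one more edge raises it by about $\log n$.
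The optimum should therefore have overhead of order $n/\log n$.
Because Theorem~\ref{thm:main} is uniform in $\tau$, it locates this point up to a constant number of rounds.

\begin{theorem}\label{thm:cost}
As $n\to\infty$,
\[
\cost(n)=n\Bigl(\log n+\alpha\log\log n+\frac{1+\alpha}2\log\log\log n\Bigr)\pm O(n).
\]
\end{theorem}

\begin{proof}
Let $\lambda=\log n$ and $\tau^*=\alpha\log\lambda+\alpha\gamma\log\log\lambda$.
Since $\alpha\gamma=(1+\alpha)/2$, the claim is that $\cost(n)=n(\lambda+\tau^*)\pm O(n)$.
Note that
\begin{equation}\label{eq:star}
(\tau^*)^\gamma\,2^{-\tau^*/\alpha}=\Theta(1/\lambda).
\end{equation}
By Theorem~\ref{thm:main}, $h(n,\lceil\tau^*\rceil)=O(n/\lambda)$.
Thus
\[
\cost(n)\le(\lambda+\tau^*+2)\bigl(n+O(n/\lambda)\bigr)=n(\lambda+\tau^*)+O(n).
\]

For the converse, let $G$ be a connected $n$-vertex graph with overhead~$h$.
Put $\tau=b(G)-\lceil\lambda\rceil+1\ge1$ and $D=\tau^*-\tau$.
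Then $b(G)\ge\lambda+\tau^*-D-1$ and $b(G)\ge\lambda$.
If $D\le0$, then $|E(G)|\ge n-1$ already gives the claim.
If $D>0$, then $\tau/\tau^*\ge1/(1+D)$.
So Theorem~\ref{thm:main} and~\eqref{eq:star} yield a constant $c>0$ with
\[
\lambda(h+1)\ge c\,n\,2^{D/\alpha}(1+D)^{-\gamma}.
\]
Writing $|E(G)|=(n-2)+(h+1)$, we obtain
\begin{align*}
b(G)\,|E(G)|&\ge(\lambda+\tau^*-D-1)(n-2)+\lambda(h+1)\\
&\ge n(\lambda+\tau^*)-O(n)+n\bigl(c\,2^{D/\alpha}(1+D)^{-\gamma}-D\bigr).
\end{align*}
The last bracket is bounded from below by a constant on $D>0$.
\end{proof}

\section{On Graphs with One Extra Round}

For $\tau=1$, Theorem~\ref{thm:main} says only that the overhead is linear.
We now improve the known constants on both sides.

\subsection{Saving a Quarter of the Extra Edges}

Grigni and Peleg~\cite{GP} join every vertex of a binomial tree to its root.
We replace the root by a clique of hubs.
A source may then reach the hubs later, provided that it reaches several of them.

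\begin{theorem}\label{thm:oneupper}
For all $n\ge2$ we have $h(n,1)\le 3n/4+O(n^{6/7})$.
\end{theorem}

\begin{proof}
Let $k=\lceil\log n\rceil$, $R=\lfloor k/7\rfloor$, and $r=3R$.
We may assume that $R\ge3$.

\smallskip\noindent\emph{Construction.}
The vertex set is $\{0,\dots,n-1\}$.
The \emph{rank} of $v\ne0$ is the largest $j$ such that $2^j$ divides $v$, and its \emph{parent} is $v-2^j$.
Vertex $0$ has rank~$k$.
Joining each nonzero vertex to its parent gives a spanning tree in which ranks increase towards~$0$.

The \emph{hubs} are the vertices of rank at least $k-r$.
There are more than $2^{r-1}$ and at most $2^r$ of them, and we make them pairwise adjacent.

A \emph{block} is a maximal set of vertices $v$ with the same value of $\lfloor v/2^R\rfloor$.
The last block and the blocks containing a hub are \emph{exceptional}.
A vertex is \emph{marked} if its rank is at most $1$, if its rank is at least $R$, or if its block is exceptional.
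For each block, we assign to its marked vertices pairwise distinct hubs outside the block.
This is possible because a block has at most $2^R$ vertices and at most one hub.
We join each marked vertex to its hub.

A block that is not exceptional has exactly $\frac34\cdot2^R+1$ marked vertices.
Hence the overhead is at most
\[
\frac34n+\frac n{2^R}+(2^r+1)2^R+4^r=\frac34n+O(n^{6/7}).
\]

\smallskip\noindent\emph{Correctness.}
Distinct vertices of equal rank have distinct parents.
So once all hubs are informed, the ranks $k-r-1,\dots,0$ can be informed in one round each.
It thus suffices to inform all hubs within $r+1$ rounds.
A marked source calls its hub, which informs the clique in $r$ further rounds.

Now let the source $v_0$ be unmarked.
Follow parents $v_0,v_1,\dots,v_\ell$ up to the first marked vertex.
This is the smallest vertex of the block of $v_0$, and $1\le\ell\le R-2$.
The $v_i$ are distinct multiples of four.
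For $i<\ell$, the vertices $v_i+1$ and $v_i+2$ are marked children of $v_i$, and $v_i+3$ is a marked child of $v_i+2$.
All these vertices lie in one block, which contains no hub.

Vertex $v_i$ will be informed in round $3i$.
For each $i<\ell$ we make the following calls:
\begin{itemize}
\item $v_i$ calls $v_i+2$, $v_i+1$, and $v_{i+1}$ in rounds $3i+1$, $3i+2$, and $3i+3$, respectively;
\item $v_i+2$ calls its hub in round $3i+2$ and $v_i+3$ in round $3i+3$;
\item $v_i+1$ calls its hub in round $3i+3$, and $v_i+3$ calls its hub in round $3i+4$.
\end{itemize}
Finally, $v_\ell$ calls its hub in round $3\ell+1$.

In this way, pairwise distinct hubs are called in rounds $2,3,\dots,3\ell,3\ell+1,3\ell+1$.
Each of these rounds $t$ is at most $r+1$, and the numbers $2^{r+1-t}$ sum to~$2^r$.
We can therefore partition the hubs into groups, each containing exactly one called hub, such that a hub called in round $t$ has a group of size at most $2^{r+1-t}$.
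Each group is a clique, so by doubling it is informed by the end of round $r+1$.
\end{proof}

\subsection{Average Degree Three is Necessary}\label{sec:onelower}

\begin{theorem}\label{thm:onelower}
Every $n$-vertex graph $G$ with $b(G)\le\log n+1$ has at least $3n/2-o(n)$ edges.
In particular, $h(2^k,1)\ge(1/2-o(1))2^k$, and $B(n)\ge3n/2-o(n)$ for all~$n$.
\end{theorem}

\begin{proof}
Let $T=b(G)$, so that $2^{T-1}\le n\le2^T$.
Fix an integer $\Delta\ge3$.
Call a vertex \emph{heavy} if its degree exceeds $\Delta$, and \emph{light} otherwise.
For $t\ge0$, define
\[
E_t=1+\sum_{i=1}^{\min\{\Delta,t\}}E_{t-i}.
\]
Choose $\rho\in(1,2)$ such that $q=\sum_{i=1}^\Delta\rho^{-i}<1$.
By induction, $E_t\le\rho^t/(1-q)$.
Hence $\eta=E_T/2^T$ tends to zero as $n$ grows, and we assume that $\eta<2^{-\Delta}/3$.

\smallskip\noindent\emph{Values of calls.}
For a multiset $A$ of numbers $a_1\ge\dots\ge a_j$ in $[0,1]$, let $W(A)=\sum_{i=1}^j2^{-i}a_i$.
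No other ordering of $A$ gives a larger sum.
We assign to every ordered pair $(v,u)$ of adjacent vertices a value $x(v,u)\in[0,1]$ such that
\[
x(v,u)=
\begin{cases}
1 & \text{if $u$ is heavy,}\\
W\bigl(\{x(u,w): w\in N(u)\setminus\{v\}\}\bigr) & \text{if $u$ is light.}
\end{cases}
\]
Such values exist: the right-hand side is monotone and continuous, so iterating it from zero converges to a solution.
For a light vertex $v$, let $\kappa(v)=W(\{x(v,w):w\in N(v)\})$.

\begin{claim}\label{cl:kappa}
Every light vertex $v$ satisfies $\kappa(v)\ge1/2-\eta$.
\end{claim}

\begin{proof}
Suppose that $v'$ calls $u$ in some schedule and that at most $t$ rounds remain afterwards.
We show by induction on $t$ that $u$ has at most $2^tx(v',u)+E_t$ descendants.
If $u$ is heavy, this holds because there are at most $2^t$ descendants.
If $u$ is light, it calls vertices $w_1,\dots,w_j\ne v'$ in this order, where $j\le\min\{\Delta,t\}$.
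At most $t-i$ rounds remain after the call to~$w_i$.
So the number of descendants of $u$ is at most
\[
1+\sum_{i=1}^j\bigl(2^{t-i}x(u,w_i)+E_{t-i}\bigr)\le2^tx(v',u)+E_t .
\]
The same calculation for the source $v$ gives $2^{T-1}\le n\le2^T\kappa(v)+E_T$.
\end{proof}

\noindent\emph{Discharging.}
We say that $v$ \emph{requests} the edge $\{v,u\}$ if
\[
2x(v,u)-x(u,v)\ge1-2\eta .
\]
Each edge has one unit of charge.
If exactly one endpoint requests the edge, then this endpoint receives the unit.
Otherwise, each endpoint receives one half.

\begin{claim}\label{cl:charge}
Every light vertex $v$ of degree $d\ge2$ receives charge at least $3/2$.
\end{claim}

\begin{proof}
Let $u_1,\dots,u_d$ be the neighbors of $v$, and write $e_i=\{v,u_i\}$, $x_i=x(v,u_i)$, and $y_i=x(u_i,v)$.
We choose the numbering so that $x_1\ge\dots\ge x_d$.
Since $v$ is light, $y_i=W(\{x_j:j\ne i\})$.
In particular,
\begin{equation}\label{eq:y2}
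y_1\le y_2\le\frac{x_1}2+\Bigl(\frac12-2^{1-d}\Bigr)x_2 .
\end{equation}

We first show that $x_2\ge1/6$.
This is clear if $u_2$ is heavy.
Otherwise, we use that adding an element $y$ to a multiset raises $W$ by at most $y/2$.
By Claim~\ref{cl:kappa} and~\eqref{eq:y2},
\[
\frac12-\eta\le\kappa(u_2)\le x_2+\frac{y_2}2\le\frac54x_2+\frac14 .
\]
As $\eta<1/24$, it follows that $x_2\ge1/6$.

Using~\eqref{eq:y2} again, we get
\[
2y_1-x_1\le2y_2-x_2\le x_1-2^{2-d}x_2\le1-2^{2-\Delta}/6<1-2\eta .
\]
So $u_1$ does not request $e_1$, and $u_2$ does not request~$e_2$.
Thus $v$ receives at least $1/2$ from each of these two edges, and we are done if $v$ requests~$e_1$.

\smallskip\noindent\textbf{Case 1:} $d=2$.
Here $y_1=x_2/2$ and $\kappa(v)=x_1/2+x_2/4$.
Hence $2x_1-y_1\ge3x_1/2\ge2\kappa(v)\ge1-2\eta$, and $v$ requests~$e_1$.

\smallskip\noindent\textbf{Case 2:} $d\ge3$.
If $u_3$ does not request $e_3$, then $v$ receives at least $1/2$ from $e_3$ and we are done.
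So suppose that $u_3$ requests~$e_3$.
We have $y_1\le(x_2+x_3)/2$ and $y_3\le x_1/2+(x_2+x_3)/4$.
Therefore
\[
2x_1-y_1\ \ge\ 2x_1-\frac{x_2+x_3}2\ \ge\ x_1+\frac{x_2-x_3}2\ \ge\ 2y_3-x_3\ \ge\ 1-2\eta ,
\]
and again $v$ requests~$e_1$.
\end{proof}

Let $H$ be the number of heavy vertices, so that $H\le2|E(G)|/\Delta$.

\begin{claim}\label{cl:leaves}
The graph $G$ has at most $H+2$ leaves.
\end{claim}

\begin{proof}
Let $v$ be a leaf with neighbor~$u$.
By Claim~\ref{cl:kappa}, $x(v,u)=2\kappa(v)\ge1-2\eta$.
A light $u$ would give $x(v,u)\le1-2^{1-\Delta}<1-2\eta$.
So the neighbor of every leaf is heavy.

Take a $T$-round schedule whose source is a leaf.
The source makes only one call, so at most $2^{T-2}$ other vertices are informed after round $T-1$.
Suppose that $\ell$ of them are leaves.
These make no call in round $T$, and hence $n-1\le2\cdot2^{T-2}-\ell$.
As $n\ge2^{T-1}$, we get $\ell\le1$.
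The leaves informed in round $T$ are called by distinct heavy vertices.
Together with the source, there are at most $H+2$ leaves.
\end{proof}

The total charge is $|E(G)|$, and no vertex receives negative charge.
Claims~\ref{cl:charge} and~\ref{cl:leaves} give
\[
|E(G)|\ge\frac32\,(n-2H-2)\ge\frac32\,(n-2)-\frac6\Delta\,|E(G)|.
\]
Thus $|E(G)|\ge\frac32(n-2)/(1+6/\Delta)$ for every fixed $\Delta$ and all sufficiently large~$n$.
Since $\Delta$ was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}

Together with the theorem of Grigni and Peleg on $B(n)$, Theorem~\ref{thm:main} gives the order of magnitude of the overhead for every number of vertices and every time bound.
For large $\tau$, each extra round divides the bound by about $2^{1/\alpha}\approx4.8$, until only a constant overhead is left.
This also determines the broadcast cost up to a linear term.

The leading constants remain open.
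For $n=2^k$ and one extra round, we showed that the least number of edges lies between $3n/2-o(n)$ and $7n/4+o(n)$.
Our lower bound mainly uses that every source must reach vertices of large degree quickly.
The last rounds of a broadcast must be efficient as well, and taking this into account may narrow the gap.

\begin{thebibliography}{11}\small

\bibitem{APR}
Averbuch, Peeri, and Roditty.
Upper bounds for time-relaxed broadcast graphs, 2017; result as reported in~\cite{FH}.

\bibitem{BHLP}
J.-C. Bermond, P. Hell, A. L. Liestman, and J. G. Peters.
Broadcasting in bounded degree graphs.
\emph{SIAM Journal on Discrete Mathematics} 5, 1992.

\bibitem{DVWZ}
M. J. Dinneen, J. A. Ventura, M. C. Wilson, and G. Zakeri.
Construction of time-relaxed minimal broadcast networks.
\emph{Parallel Processing Letters} 9, 1999.

\bibitem{FHMP}
A. Farley, S. Hedetniemi, S. Mitchell, and A. Proskurowski.
Minimum broadcast graphs.
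\emph{Discrete Mathematics} 25, 1979.

\bibitem{FH}
P. Fraigniaud and H. Harutyunyan.
Sparse relaxed broadcast graphs.
arXiv:2607.07260, 2026.

\bibitem{GP}
M. Grigni and D. Peleg.
Tight bounds on minimum broadcast networks.
\emph{SIAM Journal on Discrete Mathematics} 4, 1991.

\bibitem{Har}
H. A. Harutyunyan.
Broadcast networks with near optimal cost.
In \emph{Proc.\ AAIM}, 2014.

\bibitem{HHL}
S. M. Hedetniemi, S. T. Hedetniemi, and A. L. Liestman.
A survey of gossiping and broadcasting in communication networks.
\emph{Networks} 18, 1988.

\bibitem{KH}
L. H. Khachatrian and H. S. Haroutunian.
On optimal broadcast graphs, 1989.

\bibitem{Lab}
R. Labahn.
Extremal broadcasting problems.
\emph{Discrete Applied Mathematics} 23, 1989.

\bibitem{Sha}
A. Shastri.
Time-relaxed broadcasting in communication networks.
\emph{Discrete Applied Mathematics} 83, 1998.

\end{thebibliography}

\end{document}
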